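# Packing ellipsoids: a short proof of the variance asymptotics for critical points of random Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Nicolaescu determined the asymptotic mean and variance of linear statistics of the critical points of a random Fourier series on the flat torus. We give a short, self-contained proof, valid for all square-integrable test functions. The analysis of the two-point Kac–Rice density near the diagonal is replaced by a deterministic observation: the zeros of a $C^2$ map are the centres of disjoint ellipsoids whose volumes are proportional to the Jacobians at those zeros.

## 1. Introduction

Fix $m\ge1$ and an even Schwartz function $\mathfrak a:\mathbb R\to\mathbb R$ with $\mathfrak a(0)=1$. On $\mathbb T^m=\mathbb R^m/\mathbb Z^m$ consider the smooth random function
$$
F_R(\theta)=R^{-m/2}\Big(\zeta_0+\sqrt2\sum_{\ell\succ0}\mathfrak a\big(2\pi|\ell|/R\big)\big(\zeta_\ell\cos (2\pi\ell\cdot\theta)+\zeta'_\ell\sin(2\pi\ell\cdot\theta)\big)\Big).
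$$
Here $\succ$ is the lexicographic order on $\mathbb Z^m$, and the $\zeta_\ell,\zeta_\ell'$ are independent standard normal variables. Put
$$
Z_R(f)=\sum_{\theta\in\mathbb T^m:\ \nabla F_R(\theta)=0}f(\theta).
$$
Since $\mathfrak a$ is even, $\mathfrak a(|\xi|)^2$ is a Schwartz function on $\mathbb R^m$, and hence so is
$$
K(z)=(2\pi)^{-m}\int_{\mathbb R^m}e^{i\xi\cdot z}\,\mathfrak a(|\xi|)^2\,d\xi .
$$
Let $\Phi_\infty$ be the smooth centred stationary Gaussian field on $\mathbb R^m$ with covariance $K$.

**Theorem.** *There are constants $C_m(\mathfrak a)>0$ and $V_m(\mathfrak a)\ge0$ such that, for every square-integrable Borel function $f:\mathbb T^m\to\mathbb R$,*
$$
\text{(i)}\quad \lim_{R\to\infty}R^{-m}\,\mathbb E Z_R(f)=C_m(\mathfrak a)\int_{\mathbb T^m}f,
$$
$$
\text{(ii)}\quad \lim_{R\to\infty}R^{-m}\operatorname{Var}Z_R(f)=V_m(\mathfrak a)\int_{\mathbb T^m}f^2 .
$$
*Moreover, $\mathbb E\sum_{\nabla\Phi_\infty(x)=0}\varphi(x)=C_m(\mathfrak a)\int\varphi$ for every Borel $\varphi\ge0$ on $\mathbb R^m$.*

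The main theorem of Fu and Nicolaescu [1, Theorem 1.1] is the case where $f$ is nonnegative, supported in a ball of radius less than $1/2$, and (tacitly) continuous.

### Previous proofs

Nicolaescu [2] treated $f=1$ by a long explicit computation. The more conceptual proof in [1] writes the variance as an integral of the two-point Kac–Rice density. It then needs three things:

1. The vector $(\nabla F_R(x),\nabla F_R(y))$ must be nondegenerate for all $x\ne y$ and all large $R$. This is Appendix A of [1], which uses Gaussian measures on Banach spaces and Kergin interpolation.
2. The rescaled density must be $O(|x-y|^{2-m})$ near the diagonal, uniformly in $R$. This is Appendix B, which builds on [3]; see also [4].
3. Conditional covariances must be estimated far from the diagonal. This is Section 3.3 of [1].

Ancona, Gass, Letendre and Stecconi [5] later obtained the asymptotics of all cumulants for general families of fields with a stationary scaling limit, with bounded test functions. Gass [6] treats a fixed stationary field by Wiener chaos. These two papers also prove positivity of the limiting variance, which is not asserted in [1, Theorem 1.1] and is not addressed here. Every earlier proof that I know uses nondegeneracy at nearby points and controls Kac–Rice densities as the points collide.

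### What is new

The contribution is the proof. The removal of the restrictions on $f$ is a by-product.

The new ingredient is Lemma 1, a packing inequality proved in a few lines. Together with the law of the gradient and Hessian at a *single* point, it bounds a moment of order greater than $2$ of the local number of critical points, uniformly in $R$. Local second moments then converge simply because the fields converge in law.

Steps 1 and 2 therefore disappear, and step 3 reduces to the differentiability of a Gaussian density in its covariance matrix. We use no Gaussian conditioning. We do not quote the Kac–Rice theorem or Bulinskaya's lemma either, since the cases we need follow from the same estimate.

Several other ideas are borrowed. The smoothed count in §4 goes back to Kac. Excluding degenerate zeros by a negative moment follows Nazarov and Sodin [7]. The rescaling and the comparison of distant points with independent ones are standard, and appear in [1].

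I do not know a reference for Lemma 1, though its proof resembles the classical estimate for the reach of a level set [8]. Related deterministic results, not used here, are Gulevich's theorem on the integrability of the number of preimages [9] and the Bézout bound exploited by Gass and Stecconi [10].

### Tools and notation

Besides Poisson summation and the inverse function theorem, we use the following textbook facts [11, 12].

* **Area formula.** For $G\in C^1(\mathbb R^m,\mathbb R^m)$ and Borel $h\ge0$,
$$\int h\,|\det DG|\,dx=\int\sum_{G(x)=v}h(x)\,dv.$$
* **Sobolev inequality.** For a ball $B\subset\mathbb R^m$, $p>m$ and smooth $u$,
$$\sup_B|u|^p\le C_{B,p}\int_B(|u|^p+|\nabla u|^p).$$
* **Prokhorov and Skorokhod.** On a Polish space, a tight sequence of laws has a weakly convergent subsequence, and a weakly convergent sequence can be realised by almost surely convergent random elements.

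We write $\mu(\varphi)=\int\varphi\,d\mu$. Vague convergence means convergence of $\mu(\varphi)$ for every $\varphi\in C_c$. Constants $c,C>0$ may change from line to line.

## 2. The packing inequality

**Lemma 1.** *Let $B\subset\mathbb R^m$ be a ball of radius $r$, let $G:B\to\mathbb R^m$ be $C^2$, and let $M>0$ bound the operator norms of $DG$ and $D^2G$ on $B$. Then for every $v\in\mathbb R^m$,*
$$
\sum_{x\in B:\ G(x)=v}|\det DG(x)|\le (r+1)^mM^m .
$$

*Proof.* To each $x\in B$ with $G(x)=v$ attach the ellipsoid
$$
\mathcal E_x=\{x+M^{-1}DG(x)^{\mathsf T}u:\ |u|<1\}.
$$
It lies in the ball of radius $r+1$ concentric with $B$, and its volume is $M^{-m}|\det DG(x)|$ times that of the unit ball. So it suffices to show that the ellipsoids are disjoint.

Suppose $G(x)=G(y)=v$ and $d=y-x\ne0$. Taylor's formula at $x$ and at $y$ gives
$$
|DG(x)d|\le\tfrac12M|d|^2,\qquad |DG(y)d|\le\tfrac12M|d|^2 .
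$$
If $\mathcal E_x$ met $\mathcal E_y$, we would have $Md=DG(x)^{\mathsf T}u-DG(y)^{\mathsf T}u'$ with $|u|,|u'|<1$. Taking the inner product with $d$ would give
$$
M|d|^2=u\cdot DG(x)d-u'\cdot DG(y)d<M|d|^2,
$$
a contradiction. ∎

## 3. The rescaled fields

For $R\ge1$ let $\Phi_R(x)=F_R(x/R)$ and $Q_R=[-R/2,R/2)^m$. The field $\Phi_R$ is stationary and $R\mathbb Z^m$-periodic. By Poisson summation its covariance is
$$
K_R(z)=R^{-m}\sum_{\ell\in\mathbb Z^m}\mathfrak a(2\pi|\ell|/R)^2e^{2\pi i\ell\cdot z/R}=\sum_{k\in\mathbb Z^m}K(z+Rk).
$$
Put $K_\infty=K$ and $Q_\infty=\mathbb R^m$. For $z\in Q_R$ we have $|z+Rk|\ge R|k|/2$ and $1+|z|\le CR$. Since $K$ is Schwartz, it follows that for every multi-index $\beta$,
$$
|\partial^\beta(K_R-K)(z)|\le C_\beta R^{-m-1},\qquad |\partial^\beta K_R(z)|\le C_\beta(1+|z|)^{-m-1}\qquad(z\in Q_R).\tag{1}
$$

**Convergence in law.** By (1), each Gaussian variable $\partial^\beta\Phi_R(x)$ has variance bounded uniformly in $R$ and $x$. Taking expectations in the Sobolev inequality gives
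$$
\sup_{1\le R\le\infty}\mathbb E\|\Phi_R\|_{C^k(B)}^p<\infty\qquad\text{for all }k,p\ge1\text{ and all balls }B.\tag{2}
$$
By Markov's inequality and Arzelà–Ascoli, the laws of the $\Phi_R$ are tight in the Polish space $C^\infty(\mathbb R^m)$, with the topology of locally uniform convergence of all derivatives. The finite-dimensional distributions converge by (1). Hence
$$
\Phi_R\to\Phi_\infty\quad\text{in law in }C^\infty(\mathbb R^m).\tag{3}
$$

**The law at one point.** Let
$$X_R(x)=(\nabla\Phi_R(x),\nabla^2\Phi_R(x))\in\mathbb R^m\times\mathrm{Sym}_m,$$
where a symmetric matrix $A$ has Euclidean coordinates $(A_{ij})_{i\le j}$. The covariance matrix $\Sigma_R$ of $X_R(x)$ does not depend on $x$, and $\Sigma_R\to\Sigma_\infty$ by (1). The limit is positive definite, because
$$
\operatorname{Var}\sum_{1\le|\beta|\le2}b_\beta\,\partial^\beta\Phi_\infty(0)=(2\pi)^{-m}\int\Big|\sum_\beta b_\beta(i\xi)^\beta\Big|^2\mathfrak a(|\xi|)^2\,d\xi
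$$
and a nonzero polynomial cannot vanish on a neighbourhood of $0$.

Fix $R_0$ so that the matrices $\Sigma_R$, $R_0\le R\le\infty$, lie in a compact set of positive definite matrices. From now on $R\in[R_0,\infty]$.

Write $p_\Gamma$ for the centred Gaussian density with covariance $\Gamma$, in any dimension. The explicit formula for $p_\Gamma$ shows that
$$
p_\Gamma(y)+|\nabla_\Gamma\, p_\Gamma(y)|\le Ce^{-c|y|^2},\tag{4}
$$
uniformly for $\Gamma$ in any compact set of positive definite matrices.

## 4. A uniform moment bound

Let $\kappa_\varepsilon$ be the uniform probability density on $\{v\in\mathbb R^m:|v|<\varepsilon\}$. For a smooth function $\Phi$ on $\mathbb R^m$, put $G=\nabla\Phi$ and $J=|\det DG|$, and define
$$
\nu=\sum_{G(x)=0}\delta_x,\qquad \nu^\varepsilon(dx)=\kappa_\varepsilon(G(x))\,J(x)\,dx .
$$
Suppose that $\Phi$ is Morse, meaning that $J>0$ at every zero of $G$. Then two standard facts hold.

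* **(a)** $\nu^\varepsilon\to\nu$ vaguely as $\varepsilon\to0$.
* **(b)** If $\Psi_n\to\Phi$ in $C^\infty(\mathbb R^m)$, the counting measures of the critical points of $\Psi_n$ converge vaguely to $\nu$.

To see this, fix $\varphi\in C_c$. Surround the finitely many zeros $x_i$ of $G$ in $\operatorname{supp}\varphi$ by small disjoint open balls $U_i$, centred at $x_i$, on which $G$ is a diffeomorphism. On the rest of $\operatorname{supp}\varphi$, $|G|$ is bounded away from $0$. So for small $\varepsilon$,
$$\nu^\varepsilon(\varphi)=\sum_i\int\kappa_\varepsilon(v)\,\varphi\big((G|_{U_i})^{-1}v\big)\,dv,$$
which gives (a).

If $U_i$ is small enough and $n$ is large, the map $x\mapsto x-DG(x_i)^{-1}\nabla\Psi_n(x)$ is a contraction of $\overline{U_i}$ into $U_i$. Thus, for large $n$, the function $\Psi_n$ has exactly one critical point in each $U_i$ and none elsewhere in $\operatorname{supp}\varphi$. The balls can be taken arbitrarily small, which gives (b).

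Write $\nu_R$ and $\nu_R^\varepsilon$ for these measures when $\Phi=\Phi_R$.

**Lemma 2.** *Each $\Phi_R$ is almost surely Morse. For every open ball $B$ there is a constant $C_B$ such that*
$$
\mathbb E\big[\nu_R^\varepsilon(B)^{7/3}\big]\le C_B\quad\text{and}\quad\mathbb E\big[\nu_R(B)^{7/3}\big]\le C_B\qquad\text{for all }R\in[R_0,\infty],\ \varepsilon>0 .
$$

*Proof.* Let $r$ be the radius of $B$. With $G=\nabla\Phi_R$, put
$$
M=1+\sup_B\big(\|DG\|+\|D^2G\|\big),\qquad S=(r+1)^mM^m,\qquad T_\varepsilon=\int_B\kappa_\varepsilon(G)\,J^{-1/2}\,dx .
$$

*Step 1: $\mathbb ET_\varepsilon$ is bounded uniformly in $R$ and $\varepsilon$.* By Fubini and (4),
$$
\mathbb ET_\varepsilon=|B|\iint\kappa_\varepsilon(v)\,|\det A|^{-1/2}p_{\Sigma_R}(v,A)\,dv\,dA\le C|B|\,I_m,
$$
where $I_m=\int_{\mathrm{Sym}_m}|\det A|^{-1/2}e^{-c|A|^2}dA$.

Write $\det A=A_{mm}\det\tilde A+b$, where $\tilde A$ is the upper left $(m-1)\times(m-1)$ block and $b$ does not involve $A_{mm}$. Since
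$$\sup_{s\in\mathbb R}\int_{\mathbb R}|t-s|^{-1/2}e^{-ct^2}dt<\infty,$$
integrating first in $A_{mm}$ gives $I_m\le CI_{m-1}$, with $I_0=1$. So $I_m<\infty$.

*Step 2: the Morse property.* Suppose that $G(x_0)=0$ and $J(x_0)=0$ for some $x_0\in B$. For small $\varepsilon$, on the ball $|x-x_0|<\varepsilon/M$ we have $|G|<\varepsilon$ and $J\le C'\varepsilon$, where $C'$ depends on the sample. Therefore
$$T_\varepsilon\ge M^{-m}(C'\varepsilon)^{-1/2}\to\infty.$$
By Step 1 and Fatou's lemma, this happens with probability zero. Countably many balls cover $\mathbb R^m$, so $\Phi_R$ is almost surely Morse. In particular (a) applies, and shows that $\nu_R$ is a measurable random measure.

*Step 3: the moments.* The area formula and Lemma 1 give
$$
\int_B\kappa_\varepsilon(G)J^2\,dx=\int\kappa_\varepsilon(v)\sum_{x\in B:\ G(x)=v}J(x)\,dv\le S .
$$
Where $J>0$ we have $J=(J^2)^{3/5}(J^{-1/2})^{2/5}$. Hölder's inequality therefore yields $\nu_R^\varepsilon(B)\le S^{3/5}T_\varepsilon^{2/5}$, and so
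$$
\nu_R^\varepsilon(B)^{7/3}\le (S^{21})^{1/15}\,T_\varepsilon^{14/15}\le S^{21}+T_\varepsilon .
$$
The expectation of the right side is uniformly bounded, by (2) and Step 1.

Finally, since $B$ is open, (a) gives $\nu_R(B)\le\liminf_{\varepsilon\to0}\nu_R^\varepsilon(B)$ almost surely. Fatou's lemma gives the second bound. ∎

**Corollary 3.** *Let $j\in\{1,2\}$ and $\psi\in C_c((\mathbb R^m)^j)$. Then*
$$
\lim_{\varepsilon\to0}\mathbb E\,(\nu_R^\varepsilon)^{\otimes j}(\psi)=\mathbb E\,\nu_R^{\otimes j}(\psi),\qquad
\lim_{R\to\infty}\mathbb E\,\nu_R^{\otimes j}(\psi)=\mathbb E\,\nu_\infty^{\otimes j}(\psi).
$$

*Proof.* By (a), $\nu_R^\varepsilon\to\nu_R$ vaguely almost surely. Given $R_n\to\infty$, use (3) and Skorokhod's theorem to realise $\Phi_{R_n}\to\Phi_\infty$ almost surely. Then $\nu_{R_n}\to\nu_\infty$ vaguely almost surely, by (b).

Vague convergence passes to tensor squares, so in both cases the random variables in the statement converge almost surely. They are bounded in $L^{7/6}$ by Lemma 2, hence uniformly integrable. ∎

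## 5. Proof of the theorem

Put $h_\varepsilon(v,A)=\kappa_\varepsilon(v)|\det A|$, so that $\nu_R^\varepsilon(dx)=h_\varepsilon(X_R(x))\,dx$.

### The mean

By (4) and dominated convergence,
$$
\lim_{\varepsilon\to0}\mathbb E\,h_\varepsilon(X_R(x))=\rho_R:=\int_{\mathrm{Sym}_m}|\det A|\,p_{\Sigma_R}(0,A)\,dA,
$$
and $\rho_R\to\rho_\infty>0$. By Corollary 3, $\mathbb E\nu_R$ is $\rho_R$ times Lebesgue measure. Since $Z_R(f)=\int_{Q_R}f(x/R)\,\nu_R(dx)$, we get
$$
\mathbb EZ_R(f)=R^m\rho_R\int_{\mathbb T^m}f .\tag{5}
$$
This proves (i) and the last assertion of the theorem, with $C_m(\mathfrak a)=\rho_\infty$.

### The pair measure

Consider the measure $\mathbb E[\nu_R\otimes\nu_R]$, diagonal included, in the coordinates $(x,z)=(x,y-x)$. It is locally finite by Lemma 2, and invariant under translations of $x$ by stationarity. By the uniqueness of Lebesgue measure, it equals $dx\otimes\alpha_R(dz)$ for some locally finite measure $\alpha_R$. That is, for Borel $\psi\ge0$,
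$$
\mathbb E\iint\psi(x,y-x)\,\nu_R(dx)\,\nu_R(dy)=\iint\psi(x,z)\,dx\,\alpha_R(dz).\tag{6}
$$
Take $\psi(x,z)=\eta(x)\varphi(z)$ with nonnegative $\eta,\varphi\in C_c(\mathbb R^m)$ and $\int\eta=1$. Corollary 3 gives
$$
\alpha_R(\varphi)\to\alpha_\infty(\varphi)\quad\text{as }R\to\infty,\tag{7}
$$
$$
\alpha_R(\varphi)=\lim_{\varepsilon\to0}\int\varphi(z)\,\mathbb E\big[h_\varepsilon(X_R(0))\,h_\varepsilon(X_R(z))\big]\,dz .\tag{8}
$$
The convergence (7) is all we need to know about pairs at bounded distance.

### Distant pairs

Let $\Gamma_R(z)$ be the covariance matrix of $(X_R(0),X_R(z))$. For a positive definite matrix $\Gamma$ of that size, put
$$
\Lambda(\Gamma)=\iint|\det A|\,|\det A'|\;p_\Gamma(0,A,0,A')\,dA\,dA' .
$$
By (4), $\Lambda$ is of class $C^1$. A block diagonal covariance gives a product density, so $\Lambda(\Sigma_R\oplus\Sigma_R)=\rho_R^2$.

Consider the open set of those $z$ for which $\Gamma_R(z)$ is positive definite. If $\varphi$ is supported in this set, (4) lets us pass to the limit under the integral in (8). So on this set $\alpha_R$ has density $\Lambda(\Gamma_R(z))$.

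The diagonal blocks of $\Gamma_R(z)$ equal $\Sigma_R$. Its other entries are, up to sign, derivatives of $K_R$ at $z$. By (1), $\Gamma_R(z)\to\Gamma_\infty(z)$ for each $z$, and
$$
\|\Gamma_R(z)-\Sigma_R\oplus\Sigma_R\|\le C(1+|z|)^{-m-1}\qquad(z\in Q_R).
$$

Choose a closed ball of positive definite matrices centred at $\Sigma_\infty\oplus\Sigma_\infty$. On this ball $\Lambda$ is Lipschitz. After enlarging $R_0$, there is an $L$ such that the ball contains both $\Sigma_R\oplus\Sigma_R$ and $\Gamma_R(z)$ whenever $R\ge R_0$, $z\in Q_R$ and $|z|\ge L$.

Define
$$
\gamma_R(dz)=\alpha_R(dz)-\rho_R^2\,dz .
$$
We have shown that on $\{z\in Q_R:|z|\ge L\}$ it has the density $k_R(z)=\Lambda(\Gamma_R(z))-\Lambda(\Sigma_R\oplus\Sigma_R)$, and that
$$
|k_R(z)|\le C(1+|z|)^{-m-1},\qquad \lim_{R\to\infty}k_R(z)=k_\infty(z),\tag{9}
$$
with $C$ independent of $R$. In particular, $\gamma_\infty$ is a finite signed measure on $\mathbb R^m$.

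### The variance

Let $g(t)=\int_{\mathbb T^m}f(\theta)f(\theta+t)\,d\theta$. Since $f\in L^2$, the function $g$ is continuous and $|g|\le g(0)=\int f^2$.

Every translate $x+Q_R$ is a fundamental domain for $R\mathbb Z^m$, so
$$
Z_R(f)^2=\int_{Q_R}\int_{x+Q_R}f(x/R)f(y/R)\,\nu_R(dy)\,\nu_R(dx).
$$
Apply (6), first with $|f|$ in place of $f$ to check integrability. This gives
$$
\mathbb E\big[Z_R(f)^2\big]=R^m\int_{Q_R}g(z/R)\,\alpha_R(dz).
$$
We also have $\int_{Q_R}g(z/R)\,dz=R^m\big(\int f\big)^2$. Subtracting the square of (5) therefore yields
$$
R^{-m}\operatorname{Var}Z_R(f)=\int_{Q_R}g(z/R)\,\gamma_R(dz).
$$

Fix $\chi\in C_c(\mathbb R^m)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|z|\le L\}$. For large $R$ the right side equals
$$
\int\chi(z)\,g(z/R)\,\gamma_R(dz)+\int_{Q_R\cap\{|z|\ge L\}}(1-\chi(z))\,g(z/R)\,k_R(z)\,dz .
$$
In the first term, $g(z/R)\to g(0)$ uniformly on $\operatorname{supp}\chi$. By (7) and $\rho_R\to\rho_\infty$, this term tends to $g(0)\,\gamma_\infty(\chi)$. By (9) and dominated convergence, the second term tends to $g(0)\,\gamma_\infty(1-\chi)$. Hence
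$$
\lim_{R\to\infty}R^{-m}\operatorname{Var}Z_R(f)=\gamma_\infty(\mathbb R^m)\int_{\mathbb T^m}f^2 .
$$
This is (ii), with $V_m(\mathfrak a)=\gamma_\infty(\mathbb R^m)$. The constant depends only on $m$ and $\mathfrak a$, and taking $f=1$ shows that it is nonnegative. ∎

## 6. The law of large numbers

The strong law of [1] follows in the usual way.

**Corollary 4.** *Let $m\ge2$ and let $N\to\infty$ through the integers. For every square-integrable Borel $f$,*
$$N^{-m}Z_N(f)\to C_m(\mathfrak a)\int_{\mathbb T^m} f$$
*almost surely and in $L^2$. Almost surely, the measures $N^{-m}Z_N$ converge weakly to $C_m(\mathfrak a)$ times the volume measure of $\mathbb T^m$.*

*Proof.* By (ii), $\operatorname{Var}(N^{-m}Z_N(f))=O(N^{-m})$, which is summable. The first claim follows from (i), Chebyshev's inequality and the Borel–Cantelli lemma. For the second, apply the first to a countable dense subset of $C(\mathbb T^m)$ containing the constant $1$. ∎
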